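# A Kaup–Boussinesq description of dark solitons in polariton superfluids, with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dark solitons in an incoherently pumped polariton condensate coupled to a dynamical exciton reservoir. An exact change of variables splits the condensate field into a soliton and a radiation field obeying a forced Kaup–Boussinesq system. We use it to prove the adiabatic decay law for weak polariton loss, with error bounds, for solitons ranging from nearly black to arbitrarily shallow. Neither weak pumping nor a fast reservoir is assumed. In the regime previously described by a Korteweg–de Vries equation with linear loss, we show that the reservoir lag contributes at leading order, and we find the law that replaces exponential decay. We also prove that the emitted radiation forms two shelves governed by a telegraph equation, and compute their heights.

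## 1. Introduction

Exciton-polariton condensates [1,2] are superfluids in which radiative losses are balanced by pumping. For incoherent pumping, the standard model is an open-dissipative Gross–Pitaevskii (GP) equation coupled to a rate equation for the exciton reservoir [3]. Its dark solitons accelerate, become shallower and merge with the background.

This process has been studied by formal asymptotic methods. Smirnov et al. [4] obtained an adiabatic equation for the soliton velocity. Carretero-González et al. [5] reduced the model, for weak pumping and shallow solitons, to a Korteweg–de Vries (KdV) equation with linear loss; a two-dimensional version followed in Ref. [6]. The KdV reduction predicts exponential decay and a shelf, but the predicted shelf was about ten times higher than the simulated one. Shelves of perturbed dark solitons were analyzed, also formally, in Refs. [7,8].

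Rigorous results concern other questions or other models. They include global existence for the polariton system on a circle [9], asymptotic stability of unperturbed dark solitons [10], and large amplitude changes of forced KdV solitons [11]. The closest is that of Holmer and Malik [12], who used energy and local virial estimates to justify the dynamics and acoustic radiation of gray solitons in a prescribed momentum field. We know of no error bound for the soliton dynamics in the polariton model.

Here we obtain three results.

1. We prove the adiabatic law, with bounds that remain uniform in the KdV limit. They hold until the soliton energy has dropped to the size of the perturbation, up to logarithms.
2. We show that the exponential law of Ref. [5] misses a leading-order term in its own scaling, and give the corrected law.
3. We determine both shelves. The backward one, which a unidirectional equation cannot describe, is much lower than the KdV estimate.

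The main tool is an exact reduction to the Kaup–Boussinesq system [13]. The relation between the spectral problem of that system and the Zakharov–Shabat problem [14] is classical [15]. We also borrow the ideas of removing a soliton by a Miura-type map [16], of localized virial estimates [10,17], and of compensating functionals for partially dissipative systems [18].

Section 2 introduces the model and the reduction. Section 3 states and proves the results and compares them with earlier work. Section 4 concludes.

## 2. The model and its exact reduction

### 2.1. The open-dissipative Gross–Pitaevskii system

In the dimensionless form of Ref. [5], with uniform pump $P_0$ and $g_R\ge0$, the model is

$$
i\Psi_t=-\tfrac12\Psi_{xx}+|\Psi|^2\Psi+g_Rn_R\Psi+\tfrac i2(Rn_R-\gamma_C)\Psi,\qquad
\partial_tn_R=P_0-(\gamma_R+R|\Psi|^2)n_R. \tag{1}
$$

Above threshold, $\alpha=P_0R/(\gamma_R\gamma_C)-1$ is positive, and the background densities are $\rho_0=\alpha\gamma_R/R$ and $n_0=\gamma_C/R$. Put

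$$
\Gamma=\gamma_R(1+\alpha),\qquad \beta=\frac{\alpha}{1+\alpha},\qquad c_s^2=\rho_0\Big(1-\frac{g_R\gamma_C}{\Gamma}\Big).
$$

We assume $c_s^2>0$, the condition for modulational stability [4]. Write $\Psi=\sqrt{\rho_0}\,e^{-i(\rho_0+g_Rn_0)t}\psi$ and $n_R=n_0(1+\beta w)$, and rename $c_sx$ and $c_s^2t$ as $x$ and $t$. With $\rho=|\psi|^2$ and $\eta=1-\rho$, Eq. (1) becomes exactly

$$
\psi_t=\tfrac i2\psi_{xx}+i\eta\psi+(G-iV)\psi,\qquad \tau w_t=\eta-w+\beta\eta w, \tag{2}
$$

where

$$
G=\tfrac12\sigma w,\quad V=\delta(w-\eta),\quad
\sigma=\frac{\beta\gamma_C}{c_s^2},\quad \delta=\frac{g_R\gamma_C}{\Gamma-g_R\gamma_C},\quad \tau=\frac{c_s^2}{\Gamma}.
$$

The current is $j=\operatorname{Im}(\bar\psi\psi_x)$. Both $\sigma$ and $\delta$ tend to zero with $\gamma_C$, at any fixed pump level $\alpha$.

We fix arbitrary $\beta_1<1$ and $0<\tau_1\le\tau_2$, and let $\beta\le\beta_1$ and $\tau\in[\tau_1,\tau_2]$. Unless stated otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\beta_1,\tau_1,\tau_2$. The $L^2(\mathbb R)$ norm is $\|\cdot\|$.

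We consider regular solutions: $w$ lies in every $H^m$, and so does the difference between $\psi$ and a unimodular constant on each half-line. The usual contraction argument in $H^1$ gives a unique such solution, which persists while $\|\psi_x\|+\|\eta\|+\|w\|_{H^1}$ is bounded.

For $G=V=0$, the dark soliton of speed $c\in(0,1)$ is $b_c(x-ct)+ic$, where

$$
\nu=\sqrt{1-c^2},\qquad b_c(\xi)=\nu\tanh\nu\xi,\qquad \eta_c=b_c'=\nu^2\operatorname{sech}^2\nu\xi,\qquad j_c=-c\eta_c .
$$

Its reservoir profile $W=W_c$ is the bounded solution of $-c\tau W'=\eta_c-W+\beta\eta_cW$:

$$
W(\xi)=\int_0^\infty\eta_c(\xi+c\tau t)\exp\Big(-t+\beta\int_0^t\eta_c(\xi+c\tau t')\,dt'\Big)dt>0. \tag{3}
$$

Fix $k=\frac18\min\{1,(1-\beta_1)/\tau_2\}$. Let $\omega=\operatorname{sech}(k\nu'\xi)$, with any $\nu'\le1$ in $[\nu/2,2\nu]$. Differentiating Eq. (3), and using $W-\eta_c=c\tau W'+\beta\eta_cW$, we find for $m\le3$

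$$
|\partial_\xi^m(\eta_c,W)|+\nu^{-1}|\partial_\xi^m(W-\eta_c)|+\nu^2|\partial_\xi^m\partial_c(\eta_c,W)|\lesssim\nu^{2+m}\omega^2. \tag{4}
$$

The soliton acceleration will turn out to be

$$
F(c)=\frac1{4\nu}\int(\sigma c\,\eta_c+\delta\eta_c')W\,d\xi=\frac{c}{4\nu}\int\frac{\sigma W^2+\delta\tau W'^2}{1+\beta W}\,d\xi. \tag{5}
$$

Up to the renormalization of the sound speed, the first expression is the formal result of Ref. [4, Eqs. (31) and (45)]. The second follows from $\eta_c=(W-c\tau W')/(1+\beta W)$.

Equation (3) gives $W\gtrsim\eta_c$, hence $\|W'\|^2\ge\|W\|_\infty^4/\|W\|^2\gtrsim\nu^5$. Also, $W=\eta_c+c\tau\eta_c'+O(\nu^4\omega^2)$, and this expansion may be differentiated. Therefore

$$
F\asymp c\nu^2(\sigma+\delta\nu^2),\qquad F=c\nu^2\Big(\frac\sigma3+\frac{4}{15}\delta\tau\nu^2\Big)\big(1+O(\nu^2)\big). \tag{6}
$$

### 2.2. Bound-state variables and the Kaup–Boussinesq system

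Consider the Zakharov–Shabat problem

$$
f_x=icf-\psi\bar f. \tag{7}
$$

It is self-adjoint for the product $\operatorname{Re}\int f\bar g$, with essential spectrum $|c|\ge1$. Eigenvalues in $(-1,1)$ are simple, and their eigenfunctions never vanish. Given such an eigenvalue $c$, write $f=\sqrt p\,e^{i\theta/2}$ with $\int p=1$, and set

$$
v=\theta_x,\qquad b=-\frac{p_x}{2p},\qquad d=c-\frac v2,\qquad s=\eta-b_x .
$$

Then Eq. (7) reads

$$
\psi=e^{i\theta}(b+id). \tag{8}
$$

The phase solves $\theta_x=2c-2\operatorname{Im}(\psi e^{-i\theta})$, whose rest points at $x=\pm\infty$ are hyperbolic. Hence $v$, $s$ and $b-\nu\tanh x$ lie in every $H^m$ and depend smoothly on $\psi$. For the exact soliton, $s=v=0$ and $p=\eta_c/2\nu$. Thus $(s,v)$ measures the radiation.

**Lemma 1.** *The energy splits exactly as*

$$
E:=\tfrac12\int(|\psi_x|^2+\eta^2)=\tfrac43\nu^3+D,\qquad D=\tfrac12\int\big(s^2+(1-s)v^2+\tfrac14v_x^2\big). \tag{9}
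$$

*Along solutions of Eq. (2),*

$$
\dot c=\int p\,(Gd-Vb), \tag{10}
$$

$$
v_t=\big(s-\tfrac12v^2+\Theta\big)_x,\qquad s_t=\big((1-s)v-\tfrac14v_{xx}-b^\circ\big)_x-2G\rho, \tag{11}
$$

$$
b_t=\big(\tfrac14v_x-(c+\tfrac12v)b\big)_x+b^\circ. \tag{12}
$$

*Here $b^\circ=Gb+(V+\Theta)d$, and $\Theta$ is the bounded solution of $(p\Theta)_x=2p(\dot c-Gd+Vb)$.*

For $G=V=0$, Eq. (11) is the Kaup–Boussinesq system for depth $1-s$ and velocity $v$. The soliton does not appear in it.

*Proof.* Equation (8) gives $\psi_xe^{-i\theta}=b_x-vd+i(vb-v_x/2)$. Expanding,

$$
|\psi_x|^2+\eta^2=s^2+(1-s)v^2+\tfrac14v_x^2+\big(2\nu^2b-\tfrac23b^3-\tfrac12bv^2\big)_x .
$$

Since $b(\pm\infty)=\pm\nu$, Eq. (9) follows.

Time derivatives are linear in $\psi_t$, so we treat its two parts separately. The GP part keeps $c$ fixed and acts through the second Lax equation, $f_t=i(\eta/2-c^2)f-(\frac i2\psi_x-c\psi)\bar f$. Dividing by $f$ gives

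$$
\theta_t=s-\tfrac12v^2,\qquad p_t/2p=(c+\tfrac12v)b-\tfrac14v_x ,
$$

and hence the unforced equations for $v$ and $b$. The quantity

$$
q:=b_x+b^2-\nu^2=c^2-d^2-s \tag{13}
$$

then obeys $q_t=(\partial_x+2b)b_t=\frac14v_{xxx}-(c+\frac12v)q_x-v_x(q+\nu^2)$. Substituting this in $s_t=dv_t-q_t$ gives the unforced equation for $s$.

Let $\Theta$ be the variation of $\theta$ caused by $(G-iV)\psi$. The variation of $b+id$ is $(G-iV-i\Theta)(b+id)$, whose real part is $b^\circ$. Its imaginary part and $\theta_x=2(c-d)$ give

$$
\Theta_x=2b\Theta+2(\dot c-Gd+Vb).
$$

Multiplying by $p$ and integrating yields Eq. (10). Finally, the variation of $\eta$ is $-2G\rho$. ∎

Define the soliton center $a$ by $\int b\,\eta_c(x-a)\,dx=0$. From now on, soliton profiles and $\omega$ are evaluated at $\xi=x-a$. The deviations from the soliton are

$$
b_1=b-b_c,\quad \eta_1=\eta-\eta_c,\quad j_1=j-j_c,\quad w_1=w-W,\quad \zeta=\psi_xe^{-i\theta}-\eta_c .
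$$

We use the global and local norms

$$
Z^2=\int(s^2+v^2+v_x^2),\qquad X^2=\int\omega^2(s^2+v^2+v_x^2).
$$

The norms $\bar Z$ and $\bar X$ are defined by adding $w_1^2+w_{1x}^2$ inside the parentheses.

**Lemma 2.** *If $Z/\nu^{3/2}$ is small enough, then $a$ exists and is unique, $D\asymp Z^2$, and*

$$
\nu^{1/2}\|b_1\|_\infty+\nu\|b_1\|+\|(b_{1x},\eta_1,\eta_{1x},j_1,\zeta)\|\lesssim Z. \tag{14}
$$

*The same holds with a factor $\omega$ inside every norm and $X$ in place of $Z$. Moreover,*

$$
|2\nu p-\eta_c|+\nu^{-1}|(2\nu p-\eta_c)_x|\lesssim\nu^{1/2}X\omega^2. \tag{15}
$$

*Proof.* By Eq. (13), $\|q\|\lesssim Z$ and $\|\omega q\|\lesssim X$. For any choice of center,

$$
b_{1x}+(2b_c+b_1)b_1=q .
$$

While $|b_1|\ll\nu$, integration away from the center has a kernel bounded by $Ce^{-\nu|x-x'|}$.

First take a zero of $b$ as the center. Continuation in $x$ gives $\|b_1\|_\infty\lesssim\nu^{-1/2}Z\ll\nu$. After rescaling to $\nu=1$, the function $a\mapsto\int b\,\eta_c(x-a)$ is therefore uniformly $C^1$-close to an increasing function with a simple zero. It has a unique zero, and recentering there preserves the bound on $\|b_1\|_\infty$.

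The condition $\int b_1\eta_c=0$ now gives $|b_1(a)|\lesssim\int e^{-\nu|\xi|}|q|\lesssim\nu^{-1/2}X$. Young's inequality gives the bounds on $b_1$, and the equation gives that on $b_{1x}$. The weight is allowed because $\omega(\xi)/\omega(\xi')\le e^{\nu|\xi-\xi'|/4}$. The other bounds in Eq. (14) follow from

$$
\eta_1=-(b+b_c)b_1+cv-\tfrac14v^2,\qquad \eta_{1x}=dv_x-2bb_{1x}-2\eta_cb_1, \tag{16}
$$

$$
\zeta=b_{1x}-vd+i(vb-\tfrac12v_x),\qquad j_1=v\rho-\tfrac12bv_x-db_{1x}+\tfrac12v\eta_c .
$$

Finally, $2\nu p$ is a constant multiple of $\eta_c\exp(-2\int_a^xb_1)$. The integral is at most $C\nu^{-1/2}|\xi|\min(Z,X/\omega)$. The normalization $\int p=1$ makes the constant $1+O(\nu^{-3/2}X)$. Together with $p_x=-2bp$, this proves Eq. (15). ∎

## 3. Dynamics of dark solitons

### 3.1. Decay law and shelves

Let $c_*$ solve $\dot c_*=F(c_*)$ with $c_*(0)=c_0\in(0,1)$. Put $\nu_*=(1-c_*^2)^{1/2}$, $\nu_0=\nu_*(0)$, and

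$$
\lambda(t)=\sigma+\delta\nu_*^2,\qquad \mu=\lambda(0),\qquad \Lambda(t)=1+\int_0^t\lambda,\qquad r(t)=\frac{\mu\Lambda^2}{\min(c_0^2,\nu_*^3)} .
$$

By Eq. (6), $\frac{d}{dt}\log(c_*/\nu_*)\asymp\lambda$. Thus $\Lambda$ is only logarithmic:

$$
\Lambda\lesssim1+|\log c_0|+|\log\nu_*|. \tag{17}
$$

**Theorem 1.** *There is $r_0>0$, depending only on $\beta_1,\tau_1,\tau_2$, with the following property. Consider regular initial data with eigenvalue $c_0$ and $\bar Z(0)^2\le\mu$, for example $\psi=b_{c_0}+ic_0$, $w=W_{c_0}$. As long as $r(t)\le r_0$, the solution of Eq. (2) and its eigenvalue $c(t)$ exist, and*

$$
\bar Z^2+\|\eta-\eta_c\|_{H^1}^2+\|j-j_c\|^2\lesssim\mu\Lambda^2, \tag{18}
$$

$$
\Big|\frac{c}{c_*}-1\Big|+\Big|\frac{\nu}{\nu_*}-1\Big|\lesssim r^{1/2},\qquad |\dot a-c_*|\lesssim r^{1/2}(\nu_*^2+\delta). \tag{19}
$$

Since $\|\eta_c\|^2=\frac43\nu^3$, the density dip is described with relative $L^2$ error $O(r^{1/2})$. For fixed $c_0$ and small $\mu$, the theorem applies until the soliton energy has fallen to order $\mu\log^2\mu$.

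**Corollary.** *Take the scaling of Ref. [5]: $\alpha,\gamma_C,R\asymp\varepsilon\ll1$, $\gamma_R\asymp1$ and $g_R\lesssim1$. Write the soliton depth as $\rho_0\nu^2=\varepsilon\kappa^2$, with $\kappa(0)=\kappa_0\asymp1$. In the time units of Eq. (1), let $t_\star=3/(\alpha\gamma_C)$. For data as in Theorem 1 and bounded $t/t_\star$,*

$$
\kappa^2(t)=\frac{\kappa_0^2e^{-2t/t_\star}}{1+B\kappa_0^2(1-e^{-2t/t_\star})}\big(1+O(\varepsilon^{1/4})\big),\qquad B=\frac{4\varepsilon g_R}{5R\gamma_R}. \tag{20}
$$

*The error constant depends on the constants in these scaling assumptions.*

*Proof.* Here $\tau\asymp1$, $\mu\asymp\varepsilon^2$, $\Lambda\asymp1$ and $r\asymp\varepsilon^{1/2}$. By Eq. (6), the equation for $c_*$ becomes $\dot\kappa=-\kappa(1+B\kappa^2)/t_\star$, up to a factor $1+O(\varepsilon)$. Integrate it and apply Eq. (19). ∎

To describe the shelves, put $a_*(t)=\int_0^tc_*$ and

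$$
m_1(c)=\sigma\int W(1-\eta_c)\,d\xi-\frac{2cF}{\nu},\qquad m_2(c)=-\frac{2F}{\nu}.
$$

Let $\Delta_{a_*}$ be the unit point mass at $a_*(t)$. Let $(\varrho,u)$ solve, with zero initial data, the telegraph system

$$
\varrho_t+u_x+\sigma\varrho=m_1(c_*)\Delta_{a_*},\qquad u_t+\varrho_x=m_2(c_*)\Delta_{a_*}. \tag{21}
$$

**Theorem 2.** *Fix $A\ge1$ and $\phi\in C_c^\infty(\mathbb R)$. Take the initial data $\psi=b_{c_0}+ic_0$, $w=W_{c_0}$, with $c_0\ge1/A$ and $\delta\nu_0^2\le A\sigma$. If $\sigma/\nu_0^3$ is small enough, depending on $A$, then for $0\le t\le A/\sigma$*

$$
\Big|\int\big(|\psi|^2-1+\eta_c-\varrho\big)\phi(\sigma x)\,dx\Big|\le C_{A,\phi}\,\nu_0\Big(\frac{\sigma}{\nu_0^3}\Big)^{1/2}. \tag{22}
$$

The natural size of $\int\varrho\,\phi(\sigma x)\,dx$ is $\nu_0$, so the relative error is again $O(r^{1/2})$.

The combinations $\varrho\pm u$ travel with speeds $\pm1$. Integrating along characteristics shows that $\varrho$ vanishes for $|x|>t$ and equals $S_\pm e^{-\sigma t/2}$ just inside the fronts $x=\pm t$, where

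$$
S_\pm=\frac{m_1(c_0)\pm m_2(c_0)}{2(1\mp c_0)}. \tag{23}
$$

The backward shelf is always raised, since $m_1-m_2=\sigma\int W(1-\eta_c)+2(1-c)F/\nu>0$.

Theorem 2 also shows that the power of $\mu$ in Eq. (18) is optimal. Fix $c_0,\beta,\tau$ and $\delta/\sigma$. Then $\varrho(x,1/\sigma)=\sigma\hat\varrho(\sigma x)$, with $\hat\varrho\neq0$ independent of $\sigma$. Choose $\phi$ with $\int\hat\varrho\phi\ne0$. Equation (22) and the Cauchy–Schwarz inequality give $\|\eta-\eta_c\|^2\ge C^{-1}\sigma$ at $t=1/\sigma$, for all small $\sigma$.

### 3.2. Proof of Theorem 1

Fix $T$ with $r(T)\le r_0$, and take $\nu'=\nu_*$ in the weight $\omega$. Put $h=h_0/\Lambda(T)$. We choose $h_0$ small first and $r_0$ afterwards. The symbol $o(1)$ denotes a quantity tending to zero with $r_0$ at fixed $h_0$.

Let $z=\log(c/\nu)$ and $z_*=\log(c_*/\nu_*)$. We work on the maximal initial subinterval of $[0,T]$ on which

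$$
|z-z_*|\le\tfrac12,\qquad \bar Z^2\le r_0^{-1/2}\mu\Lambda(T)^2. \tag{24}
$$

There $c/c_*$ and $\nu/\nu_*$ lie in $[\frac12,2]$. Using Eq. (17) and $\min(c_0^2,\nu_*^3)\le c_0^{1/3}\nu_*^{5/2}$, we obtain

$$
\bar Z^2=o(\nu^3),\qquad \bar Z^2=o(h\nu^2),\qquad \lambda=o(h\nu^3),\qquad \delta=o(\nu). \tag{25}
$$

In particular Lemma 2 applies, and $|b|\lesssim\nu$.

**Step 1: modulation.** Put $y=\eta_1-w_1$. We split $(G,V)$ into a soliton part and a radiation part:

$$
(G_c,V_c)=\big(\tfrac12\sigma W,\ \delta(W-\eta_c)\big),\qquad (G_1,V_1)=\big(\tfrac12\sigma w_1,\ -\delta y\big).
$$

By Eq. (4), $|G_c|+\nu|V_c|\lesssim\lambda\nu^2\omega^2$. Define

$$
Y^2=\sigma\|w_1\|_{H^1}^2+\delta\|y\|^2+\delta\|w_{1x}\|^2,\qquad \Phi_1=\sigma\|w_1\|_{H^1}+\delta\nu\|y\|,\qquad \Phi=\lambda\nu^{3/2}+\Phi_1 .
$$

Then $\Phi_1\lesssim\lambda^{1/2}Y$, and $g=|G|+\nu|V|$ satisfies $\|g\|\lesssim\Phi$.

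On the exact soliton, the right side of Eq. (10) equals $F(c)$. Lemma 2 therefore gives

$$
|\dot c|\lesssim\nu^{1/2}\Phi,\qquad |\dot c-F(c)|\lesssim\nu^{1/2}(\lambda X+\Phi_1). \tag{26}
$$

For $\pm\xi\ge0$, we have

$$
p\Theta=-2\int_x^{\pm\infty}p\,(\dot c-Gd+Vb),\qquad p=2\int_x^{\pm\infty}bp,
$$

and $p(x')/p(x)\lesssim e^{-\nu|x-x'|}$ in these integrals. The part of $\Theta_x$ proportional to $\dot c$ is thus $4\dot c\,p(x)^{-1}\int_x^{\pm\infty}(b(x')-b(x))p(x')\,dx'$. Consequently $\|\Theta\|_\infty\lesssim\nu^{-1/2}\Phi$, and

$$
|\Theta_x|\lesssim|\dot c|\big(\omega^2+\nu^{-1}|b_1|+e^{-\nu|\cdot|}*|b_1|\big)+g+\nu e^{-\nu|\cdot|}*g .
$$

Since $\dot c$ and $\Theta$ are linear in $(G,V)$, we may apply this to the two parts separately. We get

$$
|\Theta_x|\lesssim\lambda\nu^2\omega^2+\ell,\qquad \|\ell\|\lesssim\lambda Z+\Phi_1. \tag{27}
$$

Differentiating the definition of $a$ and using Eq. (12) gives

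$$
(\dot a-c)\int b\eta_c'=\int\big(\tfrac12vb\eta_c'+\tfrac14v\eta_c''+b^\circ\eta_c+\dot c\,b_1\partial_c\eta_c\big).
$$

The integral on the left is $-(\frac43+o(1))\nu^3$. Hence

$$
|\dot a-c|\lesssim\nu^{1/2}X+\nu^{-5/2}\Phi. \tag{28}
$$

**Step 2: equations for the deviations.** For $\Omega=\eta_c,j_c,W$, denote $(\dot a-c)\Omega'-\dot c\,\partial_c\Omega$ by $e_\eta,e_j,e_w$, respectively. These functions and their first derivatives are $O(\nu^{1/2}(\nu^3X+\Phi)\omega^2)$.

Let $N_1=|\psi_x|^2+\frac12\eta^2-\frac32\eta_c^2$. The mass and momentum balances of Eq. (2), and the reservoir equation, give

$$
\begin{aligned}
\eta_{1t}&=j_{1x}+f_\eta, & f_\eta&=-2G\rho+e_\eta,\\
j_{1t}&=(\eta_1-\tfrac14\eta_{1xx}-N_1)_x+f_j, & f_j&=2Gj-\rho V_x+e_j,\\
\tau w_{1t}&=y+f_w, & f_w&=\beta(\eta_cw_1+W\eta_1+\eta_1w_1)+\tau e_w .
\end{aligned} \tag{29}
$$

Let $K=(1-\frac14\partial_x^2)^{-1}$. The kernels of $K$ and $K\partial_x$ are $O(e^{-2|x|})$. Writing $\rho V_x=(\rho V)_x+\eta_xV$, we find

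$$
\|f_\eta\|+\|Kf_j\|+\|KN_{1x}\|+\|f_w\|_{H^1}\lesssim\Xi:=\nu\bar X+\bar Z^2+\Phi/\nu. \tag{30}
$$

We call a term a *remainder*, written $\mathcal R$, if for every fixed $\epsilon'>0$ it is bounded by

$$
\epsilon'(Y^2+h\nu^3\bar X^2)+C_{\epsilon'}(\lambda^2/h+h\lambda\bar Z^2)
$$

once $h_0$ and then $r_0$ are small enough, with $C_{\epsilon'}$ independent of both. By Eq. (25) and Young's inequality, $\lambda\nu^{3/2}X$, $\lambda\bar X^2$, $hY^2$ and $\Phi^2$ are remainders. So is

$$
(\sigma+\delta)\Xi^2\lesssim\lambda\bar X^2+\lambda\nu^{-2}\bar Z^4+\lambda^2+\lambda\nu^{-2}Y^2 .
$$

The product of $Y$ with the square root of a remainder is again a remainder.

**Step 3: relaxation of the reservoir.** The last line of Eq. (29) can be written as

$$
\tau w_{1t}+(1-\beta\eta)w_1=(1+\beta W)\eta_1+\tau e_w,
$$

where $1-\beta\eta\ge1-\beta_1$. Its $x$-derivative has the additional source $\beta(\eta_c'+\eta_{1x})w_1$, and $\|w_1\|_\infty\lesssim1$. By Eq. (28), $\nu_*|\dot a|\le2$, so $|\omega_t|\le2k\omega+C\lambda$.

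It follows that, for a small fixed $k_0$, the quantity $U=\int\omega^2(w_1^2+k_0w_{1x}^2)$ satisfies

$$
\dot U\le-C^{-1}U+C(X^2+\Phi^2+\lambda^2). \tag{31}
$$

The same computation without the weight, using $\Phi^2\lesssim\lambda^2+o(1)\bar Z^2$, gives

$$
\sup\bar Z^2\lesssim\mu+\sup Z^2. \tag{32}
$$

**Step 4: energy.** By Eq. (9), $\dot D=\dot E+4\nu c\dot c$. Equations (2) and (10) turn this into

$$
\dot D=\int G\big(|\psi_x|^2-2\eta\rho+\tfrac12\eta_{xx}+4\nu cpd\big)+\int V(j+2\nu cp)_x .
$$

Both parentheses vanish on the soliton, because $\eta_c''=4\nu^2\eta_c-6\eta_c^2$. The second equals $j_1+c(2\nu p-\eta_c)$. The first equals $-2\eta_1+\frac12\eta_{1xx}+Q$, where

$$
|Q|\lesssim\nu^2\omega^2(|\zeta|+|\eta_1|+|v|)+\nu^{1/2}X\omega^2+|\zeta|^2+\eta_1^2 .
$$

After integration by parts, $(G_c,V_c)$ contributes $O(\lambda\nu^{3/2}X)$. With $\langle u_1,u_2\rangle=\int(u_1u_2+\frac14u_{1x}u_{2x})$, the part $(G_1,V_1)$ contributes

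$$
-\sigma\langle w_1,\eta_1\rangle-\delta\int yj_{1x}+O\big(\sigma\|w_1\|_{H^1}(X+Z^2)+\delta\nu\|y\|X\big).
$$

The two explicit terms cancel against terms in the derivative of

$$
H=\tfrac12\sigma\tau\langle w_1,w_1\rangle+\tfrac12\delta\|y\|^2 .
$$

Indeed, $y_t=j_{1x}+f_\eta-(y+f_w)/\tau$, and Eqs. (29) and (30) give

$$
\dot D+\dot H\le-\sigma\langle w_1,w_1\rangle-\frac\delta\tau\|y\|^2+\mathcal R. \tag{33}
$$

**Step 5: the missing dissipation.** When $\delta\gg\sigma$, as in Ref. [5], Eq. (33) does not control the term $\delta\|w_{1x}\|^2$ in $Y^2$. To recover it, set

$$
J=-\int w_{1x}Kj_1+\frac\tau2\|w_{1x}\|^2-\frac1{2\tau}\int yKy .
$$

Equation (29) gives exactly

$$
\begin{aligned}
\dot J={}&-\|w_{1x}\|^2+\tau^{-2}\int yKy+\tau^{-1}\int f_wKj_{1x}\\
&+\int w_{1x}(f_{wx}+KN_{1x}-Kf_j)-\tau^{-1}\int(f_\eta-f_w/\tau)Ky .
\end{aligned}
$$

The second line is $O((\|w_{1x}\|+\|y\|)\Xi)$. In $\int f_wKj_{1x}$, the localized terms of $f_w$ give $O((\nu^2\bar X+\Phi)X)=O(\Xi^2)$, since $\|\omega Kj_{1x}\|\lesssim X$. The remaining term is a multiple of

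$$
\int\eta_1w_1Kj_{1x}=\int yw_1Kj_{1x}-2\int w_1w_{1x}Kj_1=O\big((\|y\|+\|w_{1x}\|)\bar Z^2\big).
$$

Since $0\le K\le1$, combining this with Eq. (33) gives

$$
\frac d{dt}\Big(D+H+\frac{\tau\delta}2J\Big)\le-C^{-1}Y^2+\mathcal R. \tag{34}
$$

**Step 6: radiation leaves the soliton.** Let $\chi=\tanh(k\nu_*\xi)$, so that $\chi_x=k\nu_*\omega^2$, and put $I=\int\chi sv$. By Eq. (11),

$$
\dot I=-\int\chi_x\Big(\frac{s^2+v^2}2+\dot a\,sv+\frac38v_x^2-sv^2\Big)+\frac18\int\chi_{xxx}v^2+O(\lambda Z^2)+I^\circ .
$$

The $O$-term comes from $\dot\nu_*$, and the forcing contributes

$$
I^\circ=-\int\chi v\big(2G\rho+(Gb+Vd)_x\big)+\int\chi\big((s-dv)\Theta_x+\tfrac12\Theta vv_x\big).
$$

Because the soliton is subsonic, $\frac12(s^2+v^2)+csv\ge\frac14\nu^2(s^2+v^2)$. This dominates the $\chi_{xxx}$ term, since $|\chi_{xxx}|\le4k^2\nu_*^2\chi_x$. The cubic term is absorbed by using

$$
\int\omega^2|s|v^2\le Z\|\omega v\|\|\omega v\|_\infty\lesssim\frac{Z}{\nu^{3/2}}\big(\nu^2\|\omega v\|^2+\|\omega v_x\|^2\big).
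$$

By Eq. (28), replacing $\dot a$ by $c$ costs $o(\nu^3)X^2+O(\Phi X)$.

By Eqs. (4), (14) and (27), all terms of $I^\circ$ are $O(\lambda\nu^{3/2}X+\lambda Z^2+\Phi_1Z)$, except the one containing $(V_1d)_x$. There we integrate by parts and use $\|dv_x-\eta_{1x}\|\lesssim\nu Z$, which follows from Eq. (16):

$$
-\delta\int yd(\chi v)_x=-\delta\int\chi y(y_x+w_{1x})+O(\Phi_1Z)=O(Y^2+\Phi_1Z).
$$

Since $\Phi_1Z\lesssim Y^2+\lambda Z^2$, we conclude that

$$
h\dot I\le-C^{-1}h\nu^3X^2+\mathcal R. \tag{35}
$$

**Step 7: closing the estimates.** For a small fixed $k_1$, define

$$
L=D+H+\tfrac12\tau\delta J+hI+k_1h\nu_*^3U .
$$

As $\nu_*$ decreases, Eqs. (31), (34) and (35) give

$$
\dot L+C^{-1}(Y^2+h\nu^3\bar X^2)\lesssim\lambda^2/h+h\lambda\bar Z^2 .
$$

We have $|L-D|\lesssim(h+\sigma+\delta)\bar Z^2$, $\int\lambda^2dt\le\mu\Lambda(T)$ and $h\int\lambda\,dt\le h_0$. Integrating and using Eq. (32),

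$$
\sup\bar Z^2+\int(Y^2+h\nu^3\bar X^2)\,dt\lesssim\frac{\mu\Lambda(T)^2}{h_0}+(h_0+\sigma+\delta)\sup\bar Z^2 .
$$

We now fix $h_0$ so small that the last term is absorbed. The left side is then $O(\mu\Lambda(T)^2)$.

By Eq. (26), $\int(\dot c-F)^2(\lambda\nu)^{-1}dt\lesssim\int(\lambda X^2+Y^2)\,dt\lesssim\mu\Lambda(T)^2$. By Eq. (6),

$$
\int\frac{\lambda\,dt}{c^2\nu^3}\asymp\int\frac{dc_*}{c_*^3\nu_*^5}\lesssim c_0^{-2}+\nu_*(T)^{-3}.
$$

The Cauchy–Schwarz inequality gives

$$
\int\frac{|\dot c-F(c)|}{c\nu^2}\,dt\lesssim r(T)^{1/2}. \tag{36}
$$

Next, we have the identity

$$
\int_{c_*(t)}^{c(t)}\frac{dc'}{F(c')}=\int_0^t\frac{\dot c-F(c)}{F(c)}\,dt' .
$$

Since $dz=dc/(c\nu^2)$, the modulus of the left side is comparable to $|z-z_*|/\lambda(t)$. Since $\lambda$ is nonincreasing, Eq. (36) bounds the right side by $Cr(T)^{1/2}/\lambda(t)$. Hence $|z-z_*|\lesssim r(T)^{1/2}$.

For small $r_0$, both inequalities in Eq. (24) have been strictly improved. The solution stays bounded and the eigenvalue stays away from $\pm1$, so the estimates extend to $[0,T]$. Taking $T=t$, Lemma 2 gives Eq. (18). The bound on $z-z_*$ and Eq. (28) give Eq. (19). ∎

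### 3.3. Proof of Theorem 2

Constants may now depend on $A$ and $\phi$. The hypotheses and Theorem 1 give

$$
\nu\asymp\nu_0,\quad r\asymp\sigma/\nu^3,\quad \bar Z^2\lesssim\sigma,\quad \delta\lesssim\sigma/\nu^2,\quad \Phi\lesssim\sigma\nu^{1/2},\quad \sigma|a-a_*|\lesssim r^{1/2}.
$$

By Eq. (29), the pair $(-\eta_1,j_1)$ has zero initial data and solves Eq. (21) with the sources replaced by $M_1+E_1$ and $M_2+E_2$. Here

$$
M_1=\sigma W(1-\eta_c)+F\partial_c\eta_c,\qquad M_2=\sigma Wj_c+\eta_cV_c'-F\partial_cj_c,
$$

$$
\begin{aligned}
E_1={}&-\sigma y-\sigma(\eta w-\eta_cW)-(\dot a-c)\eta_c'+(\dot c-F)\partial_c\eta_c,\\
E_2={}&-(\tfrac14\eta_{1xx}+N_1+V_c)_x+\eta_1V_c'-\rho V_{1x}+\sigma(wj-Wj_c)\\
&+(\dot a-c)j_c'-(\dot c-F)\partial_cj_c .
\end{aligned}
$$

We test both systems against the solution of the adjoint problem

$$
\phi_{1t}+\phi_{2x}=\sigma\phi_1,\qquad \phi_{2t}+\phi_{1x}=0,
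$$

with final value $(\phi(\sigma x),0)$. The $\phi_i$ are smooth functions of $(\sigma x,\sigma t)$, with uniformly bounded supports and derivatives in these variables. Thus $\|\phi_i\|_\infty\lesssim1$ and $\|\phi_i\|\lesssim\sigma^{-1/2}$, and each derivative gains a factor $\sigma$.

It suffices to show that the tested difference of the sources, integrated over a time $O(1/\sigma)$, is $O(\nu r^{1/2})$. The terms of $E_1$ and $E_2$ contribute as follows.

- The functions $\eta w-\eta_cW$, $wj-Wj_c$, $N_1$ and $\eta_1V_c'/\sigma$ have $L^1$ norm $O(\nu^{3/2}\bar Z)$. They contribute $O(\nu^3r^{1/2})$.
- The terms $\eta_{1xxx}$ and $V_c'$ contribute $O(\sigma)$ after integration by parts.
- The term $\rho V_{1x}$ contributes $O\big(\sigma^{-1}\delta\bar Z(\nu^{5/2}+\sigma^{1/2})\big)=O(\nu r^{1/2})$, also by parts.
- In $\sigma y$, substitute $y=\tau w_{1t}-f_w$ and integrate by parts in time. Since $\|f_w\|_{L^1}\lesssim\nu^{3/2}\bar Z+\sigma$, the contribution is $O(\nu^3r^{1/2})$.
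- The terms with $\dot a-c$ contribute $O(\nu\sup|\dot a-c|)$. Those with $\dot c-F$ contribute $O(\nu^{-1}\int|\dot c-F|\,dt)$. Both are $O(\nu r^{1/2})$, by Eqs. (19) and (36).

Finally, $|M_i|\lesssim\sigma\nu^2\omega^2$. From $\int\eta_c=2\nu$ and Eq. (5), $\int M_i=m_i(c)$. Replacing $M_i$ by $m_i(c)\Delta_{a_*}$ therefore costs $O(\sigma+\nu\sigma\sup|a-a_*|)$.

Equations (4) and (5) give $|\partial_cm_i|\lesssim\sigma/\nu$, and Step 7 gives $|c-c_*|\lesssim\nu^2r^{1/2}$. Replacing $m_i(c)$ by $m_i(c_*)$ thus costs $O(\nu r^{1/2})$. This proves Eq. (22). ∎

### 3.4. Comparison with earlier results

*Decay law.* The law $\kappa=\kappa_0e^{-t/t_\star}$ of Refs. [5,6] is Eq. (20) with $B=0$. In the scaling of those works, however, $B$ is of order one. For $g_R=\gamma_R=1$ and $R=\varepsilon$, we have $B=4/5$, so a soliton with $\kappa_0=1$ initially decays $1.8$ times faster than predicted there.

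The cause is the reservoir lag, $V\approx-\delta\tau\eta_t$. In KdV language it acts as a viscosity $\frac12\delta\tau\eta_{xx}$, of the same order as the linear loss $\frac12\sigma\eta$. It corresponds to a term of order $\varepsilon^{5/2}$ in $n_R$, which the expansion of Ref. [5] does not contain. The simulations in that work found a shallower and faster soliton than predicted, in agreement with the sign of this correction.

Reference [5] also reports a factor of two between its decay rate and that of Ref. [4]. This is a difference of definition: the time $t_\star/2$ in Ref. [4] refers to $\nu^2$, whereas $t_\star$ refers to $\nu$.

*Shelves.* In the same scaling, Eqs. (6) and (23) give

$$
S_+=\frac{2\sigma}{3\nu_0}\big(1-2B\kappa_0^2+O(\varepsilon)\big),\qquad S_-=\frac{\sigma\nu_0}{2}\big(1+O(\varepsilon)\big). \tag{37}
$$

For $B=0$ and $\rho_0=1$, $S_+$ is the KdV estimate of Ref. [5]. It describes the narrow shelf ahead of the soliton, which starts as a depression when $B\kappa_0^2>1/2$.

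The shelf observed in Ref. [5] travels backward, so its height should be compared with $S_-$. This is smaller than the KdV estimate by the factor $3\nu_0^2/4$, which equals $0.075$ for $\nu_0^2=0.1$. That is the size of the reported discrepancy. Since we have not computed the constants in the error bounds, comparisons at finite $\varepsilon$ are only indicative.

## 4. Conclusions

We have rewritten the open-dissipative GP model near a dark soliton as an equation for the soliton speed coupled to a forced Kaup–Boussinesq system. This gave a proof of the decay law for weak polariton loss, at any fixed pump level and reservoir relaxation time, uniformly in the KdV limit. The bound on the radiated energy has the optimal order on the time scale of the decay. In the KdV regime, the exponential law must be replaced by Eq. (20), and the radiation forms two shelves with the heights in Eq. (37).

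The theorems do not cover the exactly black soliton, or the final stage in which the soliton energy is comparable to that of its radiation. The shelves are justified in the averaged sense of Eq. (22), which does not resolve the oscillations at their fronts. It would be worthwhile to treat these cases, and to find how the reservoir lag changes the lifetime of the two-dimensional lumps of Ref. [6].

## References

[1] J. Kasprzak et al., Nature 443 (2006) 409.

[2] I. Carusotto, C. Ciuti, Rev. Mod. Phys. 85 (2013) 299.

[3] M. Wouters, I. Carusotto, Phys. Rev. Lett. 99 (2007) 140402.

[4] L. A. Smirnov, D. A. Smirnova, E. A. Ostrovskaya, Yu. S. Kivshar, Phys. Rev. B 89 (2014) 235310; arXiv:1404.1742.

[5] R. Carretero-González, J. Cuevas-Maraver, D. J. Frantzeskakis, T. P. Horikis, P. G. Kevrekidis, A. S. Rodrigues, A Korteweg-de Vries description of dark solitons in polariton superfluids, arXiv:1710.01336.

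[6] D. J. Frantzeskakis, T. P. Horikis, A. S. Rodrigues, P. G. Kevrekidis, R. Carretero-González, J. Cuevas-Maraver, Hydrodynamics and two-dimensional dark lump solitons for polariton superfluids, arXiv:1804.08591.

[7] M. J. Ablowitz, S. D. Nixon, T. P. Horikis, D. J. Frantzeskakis, Proc. R. Soc. A 467 (2011) 2597.

[8] N. J. Ossi, B. Prinari, J. Yang, Integrable perturbation theory for dark solitons of the defocusing nonlinear Schrödinger equation, arXiv:2512.20585.

[9] P. Antonelli, P. Markowich, R. Obermeyer, J. Sierra, C. Sparber, On a dissipative Gross-Pitaevskii-type model for exciton-polariton condensates, arXiv:1810.05928.

[10] F. Béthuel, P. Gravejat, D. Smets, Asymptotic stability in the energy space for dark solitons of the Gross-Pitaevskii equation, arXiv:1212.5027.

[11] R. W. S. Westdorp, H. J. Hupkes, Soliton amplification in the Korteweg-de Vries equation by multiplicative forcing, arXiv:2404.01755.

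[12] J. Holmer, N. Malik, Effective dynamics of gray solitons in a slowly varying momentum field, arXiv:2611.40193.

[13] D. J. Kaup, Prog. Theor. Phys. 54 (1975) 396.

[14] V. E. Zakharov, A. B. Shabat, Sov. Phys. JETP 37 (1973) 823.

[15] M. Jaulent, I. Miodek, Lett. Nuovo Cimento 20 (1977) 655.

[16] F. Merle, L. Vega, Int. Math. Res. Not. (2003) 735; T. Buckmaster, H. Koch, Ann. Inst. H. Poincaré C 32 (2015) 1071.

[17] Y. Martel, F. Merle, Arch. Ration. Mech. Anal. 157 (2001) 219.

[18] Y. Shizuta, S. Kawashima, Hokkaido Math. J. 14 (1985) 249.
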